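# Strings Outlast the Ginzburg Regime: A Diffusive Bound on Vortex Motion up to $T_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how fast thermal fluctuations can remove the vortex strings left by a symmetry breaking transition. For the three-dimensional U(1) lattice field of fixed modulus, with Langevin dynamics at any damping, we bound the area swept by coarse-grained strings in terms of the excess free energy of the initial state. The bound is nonperturbative. It holds at all temperatures below $T_c$ with at most countably many exceptions, and so it covers the Ginzburg regime. It implies that a vortex ring of size $L$ survives for a time at least of order $L^2$. For the $|\varphi|^4$ field we prove the same up to one logarithm, at every temperature with long-range order. The survival of strings in the Ginzburg regime, previously inferred from simulations, thereby becomes a theorem with a quantitative lifetime.

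## I. Introduction

Topological defects record the dynamics of a phase transition [1,2] only if they last until they are counted. Just below $T_c$ lies the Ginzburg regime, where a correlation volume can be thermally activated over the central barrier of the potential. When a pressure quench in $^4$He showed no vortices [3], Karra and Rivers suggested that such fluctuations unwind them [4].

Zurek, Bettencourt, Dziarmaga and Antunes [5] (see also [6]) tested this suggestion numerically. They held a quenched U(1) field at an intermediate temperature for 10 to 50 time units, saw no enhanced loss of string, and tentatively rejected the effect. Later simulations found that the squared length of a ring decreases linearly in time [7], and that the density of a tangle decays as $1/t$ [8].

Rigorous results concern other settings. Without noise, Ginzburg-Landau strings move by curvature [9], and the area they sweep obeys the product estimate of Sandier and Serfaty [10]. Planar vortices have been studied with a smooth multiplicative noise [11]. These arguments require a total energy comparable to that of the vortices. In a heat bath the energy is extensive, and microscopic loops appear everywhere. For the Ising model at positive temperature, Bodineau and Martinelli found the scale $L^2$, up to logarithms, in the logarithmic Sobolev constant [12]. We know of no proved bound of diffusive order on the lifetime of a string in the Ginzburg regime.

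The aim of this paper is to supply one. We replace energy by excess free energy, and we replace perturbation theory by two exact Gaussian inequalities, one in space and one in time. A short argument then gives a lifetime of at least $L^2/\ln L$. The main result, Theorem 2, removes the logarithm and reaches the scale of noiseless curvature flow.

## II. Langevin dynamics and coarse-grained strings

The field $\varphi_x\in\mathbb C\cong\mathbb R^2$ lives on a periodic cubic lattice of side $L$, with energy

$$H=\frac12\sum_{\langle xy\rangle}|\varphi_x-\varphi_y|^2+\frac\lambda4\sum_x(|\varphi_x|^2-1)^2. \tag{1}$$

In the *soft* model, the lattice theory of Refs. [5,6], the coordinates $q$ are the real and imaginary parts of $\varphi$. In the *rigid* (XY) model, $\varphi_x=e^{i\theta_x}$ and $q=\theta$. Both evolve by

$$\ddot q+\eta\dot q=-\nabla H+\mathcal O,\tag{2}$$

where $\eta>0$ and the components of $\mathcal O$ are independent white noises of strength $2\eta T$.

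The Gibbs state $\mu\propto\exp[-(H+|\dot q|^2/2)/T]$ is stationary. We write $\langle\cdot\rangle$ for equilibrium averages, including averages over stationary trajectories.

At $t=0$ the system is in an arbitrary state $\nu$. Averages over the ensuing evolution are denoted by $\mathbb E$. All that we use about $\nu$ is its excess free energy

$$F=T\int\ln\frac{d\nu}{d\mu}\,d\nu .$$

The law of the trajectory has density $d\nu/d\mu$ with respect to the stationary law. Jensen's inequality therefore gives, for any functional $X$ of the trajectory,

$$\mathbb E X\le F/T+\ln\langle e^X\rangle. \tag{3}$$

*Strings.* The numbers $L,R,J,\ell$ are always powers of two. Divide the lattice into $K^3$ cubic blocks of side $R=L/K$. Let $\Phi_b$ be the average of $\varphi$ over block $b$, and $\bar\Phi$ its average over the lattice.

A *contour* $\Gamma$ is a simple closed path of adjacent blocks. Its winding number $w_\Gamma$ is the sum of the phase differences of $\Phi$ along it, each reduced to $[-\pi,\pi]$, divided by $2\pi$. An elementary square of blocks with nonzero winding is pierced by a string. The number $w_\Gamma$ changes when a string crosses $\Gamma$.

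*Equilibrium input.* We use three published results. The first two hold for both models at every $T$.

1. Gaussian domination [13]. For any $\mathbb R^2$-valued function $g$ on bonds,
$$\Big\langle\exp\sum_e g_e\cdot\nabla_e\varphi\Big\rangle\le\exp\Big(\frac T2\sum_e|g_e|^2\Big). \tag{4}$$

2. The chessboard estimate [14]. Let $K$ be even, and consider a property of a block that is invariant under its reflections. The probability that $n$ specified blocks have this property is at most $z^n$, where $z^{K^3}$ is the probability that all blocks have it.

3. The Fröhlich-Pfister theorem [15]. Consider the rigid model at a temperature where its free energy is differentiable. Every translation-invariant Gibbs state is then a mixture of rotations of the state obtained with aligned boundary spins.

Let $M(T)$ be the magnetization of this aligned state, so that $M>0$ for $T<T_c$. We call $T<T_c$ *regular* if the free energy is differentiable there. By convexity, at most countably many temperatures below $T_c$ fail to be regular. The letters $c,C$ denote positive constants.

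## III. Thermal fluctuations in space and time

We first convert linear bounds such as Eq. (4) into quadratic ones.

**Lemma 1.** *Suppose that a random vector $Y\in\mathbb R^n$ obeys $\langle e^{h\cdot Y}\rangle\le e^{h\cdot\Sigma h/2}$ for all $h$, where $0\le\Sigma\le\sigma I$. Then*

$$\langle e^{|Y|^2/4\sigma}\rangle\le e^{\operatorname{Tr}\Sigma/2\sigma},\qquad \mathbb E|Y|^2\le4\sigma\,(F/T+n/2). \tag{5}$$

*Proof.* Put $h=Z/\sqrt{2\sigma}$ and average over a standard Gaussian vector $Z$. This gives $\langle e^{|Y|^2/4\sigma}\rangle\le\det(1-\Sigma/2\sigma)^{-1/2}$. The first bound follows from $-\ln(1-x)\le2x$ for $0\le x\le1/2$. The second follows from Eq. (3). ∎

### A. Differences in space

Let $Y$ list the differences $\Phi_{b'}-\Phi_b$ between adjacent blocks, so that $n=6K^3$. If $b'$ follows $b$ in direction $e$, then

$$\Phi_{b'}-\Phi_b=R^{-3}\sum_{x\in b}\sum_{k=0}^{R-1}\nabla_e\varphi_{x+ke}.$$

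Hence $h\cdot Y=\sum g\cdot\nabla\varphi$, where the value of $g$ on each bond is $R^{-3}$ times a sum of $R$ entries of $h$. Cauchy-Schwarz gives $\sum|g|^2\le|h|^2/R$. By Eq. (4), Lemma 1 applies with $\sigma=T/R$. At every time, therefore,

$$\mathbb E\sum_{\langle bb'\rangle}|\Phi_{b'}-\Phi_b|^2\le\frac4R\,(F+3TK^3). \tag{6}$$

We also need a Green function estimate. Let $G$ be the inverse of $-\Delta$ on functions of zero mean, extended by zero on constants. Taking $g=\nabla Gh$ in Eq. (4) gives

$$\langle e^{(h,\varphi)}\rangle\le e^{T(h,Gh)/2}\quad\text{if }\textstyle\sum_xh_x=0. \tag{7}$$

If $u_r$ is the uniform probability weight on a cube of side $r\le L$, then

$$G_r\equiv(u_r,Gu_r)\le \frac{C}{L^3}\sum_{k\ne0}\frac{|\hat u_r(k)|^2}{|k|^2}\le\frac{C}{r}. \tag{8}$$

The last step uses $|\hat u_r|\le1$ for $|k|\le1/r$, and $L^{-3}\sum|\hat u_r|^2=r^{-3}$ for the other modes.

### B. Differences in time

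The counterpart of Eq. (4) in time comes from the forward-backward martingale method of Lyons and Zheng [16], applied here to a system with inertia.

**Lemma 2.** *For either model and any deterministic, piecewise constant $f_x(s)\in\mathbb R^2$,*

$$\Big\langle\exp\int_0^t\sum_xf_x\cdot\dot\varphi_x\,ds\Big\rangle\le\exp\Big(\frac T\eta\int_0^t\sum_x|f_x|^2ds\Big). \tag{9}$$

*Proof.* Write the exponent on the left as $X=\int g\cdot\dot q\,ds$. Here $g=f$ in the soft model and $g_x=f_x\cdot(i\varphi_x)$ in the rigid one, so $|g|\le|f|$. Along a trajectory $g$ has finite variation, so $I=\int g\cdot d\dot q$ is defined path by path. Equation (2) gives

$$I=-\int g\cdot\nabla H\,ds-\eta X+N,$$

where $N$ is a martingale with quadratic variation at most $2\eta T\int|f|^2$.

In equilibrium the reversed path $q(t-s)$ also solves Eq. (2), with another realization of the noise. Reversal of the path, together with $f(s)\to f(t-s)$, preserves $I$ and changes the sign of $X$. Thus

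$$I=-\int g\cdot\nabla H\,ds+\eta X+\tilde N,$$

where $\tilde N$ is a martingale for the reversed path with the same bound on its quadratic variation.

Subtraction removes the force and leaves $X=(N-\tilde N)/2\eta$. By Cauchy-Schwarz, $\langle e^X\rangle^2\le\langle e^{N/\eta}\rangle\langle e^{-\tilde N/\eta}\rangle$. The exponential martingale inequality bounds each factor by the right side of Eq. (9). ∎

Now set $t_j=jt/J$, and let $Y$ list the $2JK^3$ real components of the increments $\Phi_b(t_{j+1})-\Phi_b(t_j)$. Take $f_x(s)=h_{b,j}/R^3$ for $x\in b$ and $t_j\le s<t_{j+1}$. Lemma 1 then applies with $\sigma=2Tt/(J\eta R^3)$, and yields

$$\mathbb E\sum_{j=0}^{J-1}\sum_b|\Phi_b(t_{j+1})-\Phi_b(t_j)|^2\le\frac{8t}{J\eta R^3}\,(F+TJK^3). \tag{10}$$

## IV. String motion in the Ginzburg regime

### A. How much the order parameter can forget

The case $J=1$ of Eq. (10) already limits the loss of memory.

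**Theorem 1.** *For either model, at every temperature and from any initial state,*

$$\frac1{K^3}\sum_b\mathbb E|\Phi_b(t)-\Phi_b(0)|^2\le\frac{8t}\eta\Big(\frac F{L^3}+\frac T{R^3}\Big). \tag{11}$$

This is a relative of the thermodynamic speed limits [17]. Apart from free diffusion of the block average, any change in the order parameter has to be paid for with free energy. The height of the potential barrier does not appear.

A ring of size $L$ carries $F\sim L\ln L$, so Eq. (11) protects it for a time $\eta L^2/\ln L$ (see Sec. V). To do better we must show that moving a string also costs a logarithm. This requires control of the amplitude and a lower bound on the cost of a phase slip.

### B. The amplitude does not collapse

**Lemma 3.** *For the rigid model at a regular temperature there is an $R_0(T)$ such that, whenever $R_0\le R\le L/2$,*

$$\mu\Big(\frac1{K^3}\sum_b|\Phi_b|^2\le\frac{M^2}4\Big)\le\exp\Big(-\frac{M^2L^3}{64\,TR^2}\Big). \tag{12}$$

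*Proof.* Let $P$ replace a field by its block averages, and let $S$ be convolution with $u_r$ for a fixed $r$ chosen below. Put $Y=S(1-P)\varphi$. In the Euclidean norm, $\|S\varphi\|\le\|P\varphi\|+\|Y\|$. The event in Eq. (12) says that $\|P\varphi\|\le\frac12ML^{3/2}$. It therefore implies at least one of

$$\text{(i)}\ \ \|Y\|^2\ge\tfrac1{16}M^2L^3,\qquad\text{(ii)}\ \ \|S\varphi\|^2\le\tfrac9{16}M^2L^3 .$$

*Event (i).* By Eq. (7), $Y$ satisfies the hypothesis of Lemma 1 with $\Sigma=T\,S(1-P)G(1-P)S^{\mathsf T}$ for each of its two components. The Poincaré inequality in a block gives $\|(1-P)u\|^2\le\frac14R^2\|\nabla u\|^2$. We may therefore take $\sigma=TR^2/4$.

We have $\operatorname{Tr}SGS^{\mathsf T}=L^3G_r$ and $\operatorname{Tr}PGP=L^3G_R$. Since $\|S\|\le1$, the triangle inequality for the Hilbert-Schmidt norm and Eq. (8) give, for $R\ge r$,

$$\operatorname{Tr}\Sigma\le2TL^3\big(\sqrt{G_r}+\sqrt{G_R}\big)^2\le CTL^3/r .$$

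Fix $r$ so that this is at most $M^2L^3/64$. By Eq. (5) and Markov's inequality, (i) has probability at most $\exp(-M^2L^3/32TR^2)$.

*Event (ii).* The quantity $\|S\varphi\|^2$ is a sum of translates of the bounded local observable $|(S\varphi)_0|^2$. The limit

$$p(s)=\lim_{L\to\infty}L^{-3}\ln\langle e^{s\|S\varphi\|^2}\rangle$$

therefore exists. Its left derivative at $0$ is the least expectation of that observable among translation-invariant Gibbs states [18].

By the Fröhlich-Pfister theorem, all these expectations equal the one in the aligned state. That one is at least $M^2$, by Jensen's inequality. Hence $p(-s)<-\frac34sM^2$ for some $s>0$. Chernoff's inequality then bounds the probability of (ii) by $\exp(-sM^2L^3/8)$ for large $L$.

The number $s$ does not depend on $R$. For $R_0$ large enough, the sum of the two probabilities is bounded by the right side of Eq. (12). ∎

Call a block *weak* if $|\Phi_b|\le M/2$, and let $n_w$ count the weak blocks. If all blocks are weak, the event in Eq. (12) occurs. The chessboard estimate thus applies with $z\le e^{-\alpha}$, where $\alpha=M^2R/64T$. Expanding $e^{\alpha n_w}=\prod_b[1+(e^\alpha-1)\mathbf 1_{b\text{ weak}}]$ gives

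$$\langle e^{\alpha n_w}\rangle\le[1+(e^\alpha-1)z]^{K^3}\le2^{K^3}.$$

By Eq. (3), at every time,

$$\mathbb E\,n_w\le\frac{64}{M^2R}\,(F+TK^3). \tag{13}$$

### C. The cost of a phase slip

A contour followed through time traces out a cylinder, and a change of winding puts a vortex on that cylinder. The next lemma is a discrete form of the logarithmic vortex bounds of Ref. [19]. We prove it by counting large phase gradients on every scale.

**Lemma 4.** *Assign a phase to each node $(i,j)$ of a cylindrical grid, with $i\in\mathbb Z/n\mathbb Z$, $0\le j\le J$ and $n\ge J$. Let $a_e\in[-\pi,\pi]$ be the reduced phase difference along edge $e$, taken odd under reversal of $e$. Let $w_j$ be the winding of row $j$. Put $\omega_e=J$ for edges lying in rows $0$ and $J$, and $\omega_e=1$ for all others. Then*

$$|w_J-w_0|\,\log_2(2J)\le\frac{24}{\pi^2}\sum_e\omega_ea_e^2. \tag{14}$$

*Proof.* Fix a scale $r\in\{1,2,4,\dots,J\}$ and a shift $s\in\{0,\dots,r-1\}$. Form a subgrid from rows $0$ and $J$, the rows with $j\equiv s$, and the columns $0\le i<n$ with $i\equiv s\pmod r$. Consecutive rows are at most $r$ apart. Consecutive columns are at most $2r$ apart, including across the seam. Each cell therefore has perimeter at most $6r$.

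The sum of $a$ around a cell is $2\pi k$ for an integer $k$. These integers add up to $\pm(w_J-w_0)$.

Call an edge *steep* if $|a_e|\ge\pi/6r$. Edges that are not steep contribute at most $\pi$ to a cell. The steep edges of a cell thus carry $\sum|a_e|\ge\pi|k|$. Each edge occurs at most twice in cell boundaries, so the steep edges of the subgrid carry at least $\frac\pi2|w_J-w_0|$.

Now sum over the $r$ shifts. An edge in row $0$ or $J$ is used $r\le J$ times, and every other edge once. Hence

$$\frac1r\sum_e\omega_e|a_e|\,\mathbf 1\{|a_e|\ge\pi/6r\}\ge\frac\pi2|w_J-w_0|.$$

Finally, sum over the $\log_2(2J)$ scales. For each edge, the sum of $1/r$ over powers of two with $r\ge\pi/(6|a_e|)$ is at most $12|a_e|/\pi$. This gives Eq. (14). ∎

### D. The area swept by strings

Let $\mathcal G$ be any family of contours, no two of which share a block, and define

$$\mathcal A(t)=R^2\sum_{\Gamma\in\mathcal G}|w_\Gamma(t)-w_\Gamma(0)|.$$

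Each contour samples a cross section $R^2$. If $\mathcal G$ consists of all straight contours in one direction, $\mathcal A$ is the net projected area swept by the strings. Contours may equally be local loops around individual strings.

**Theorem 2.** *Consider the rigid model at a regular temperature $T<T_c$. Let $R_0(T)\le R\le L/4$, and let every contour of $\mathcal G$ contain at least $J$ blocks. For every damping $\eta$, every initial state and every $t\le\eta R^2J^2$,*

$$\boxed{\ \mathbb E\,\mathcal A(t)\le C_0\,\frac{(F+TJK^3)\,RJ}{M^2\log_2(2J)}\ },\qquad C_0=2\times10^4. \tag{15}$$

*Proof.* For each $\Gamma\in\mathcal G$, apply Lemma 4 to the phases of $\Phi_b(t_j)$ with $b\in\Gamma$.

Let $U,U'$ be the values of $\Phi$ at the ends of an edge. If neither is weak, then

$$|U-U'|^2\ge4|U||U'|\sin^2(a_e/2)\ge M^2a_e^2/\pi^2.$$

In all cases, therefore,

$$\frac{a_e^2}{\pi^2}\le\frac{|U-U'|^2}{M^2}+\mathbf 1\{U\text{ weak}\}+\mathbf 1\{U'\text{ weak}\}.$$

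Multiply by $\omega_e$, sum over all cylinders, and average. The cylinders are disjoint. With $B=J(F+TJK^3)/(M^2R)$, the three contributions are bounded as follows.

1. *Spatial edges.* The weights of the $J+1$ rows add up to at most $3J$. By Eq. (6), these edges contribute at most $36B$.
2. *Temporal edges.* By Eq. (10) and $t\le\eta R^2J^2$, these contribute at most $8B$.
3. *Weak nodes.* Each node meets two spatial edges and at most two temporal edges of its cylinder. Summed over the rows, the weights of these edges total at most $6J+2(J+1)\le10J$. By Eq. (13), weak nodes contribute at most $640B$.

Lemma 4 now gives $\log_2(2J)\,\mathbb E\mathcal A\le24\cdot684\,R^2B$, which implies Eq. (15). ∎

At the largest allowed time, $RJ=\sqrt{t/\eta}$. The motion is thus at most diffusive, and the denominator supplies the logarithm that Theorem 1 lacks. We have not tried to optimize $C_0$.

## V. What this implies for tangles and rings

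### A. A tangle

A network with string spacing $\ell$ has length $\ell^{-2}$ per unit volume, and its tension grows as $\ln\ell$. This motivates the hypothesis below. For $\ell=2^k\le L$, choose

$$Q=2^{\lfloor k/4\rfloor},\qquad R=\ell/Q,\qquad J=\kappa Q,$$

where $\kappa\le1$ is a fixed inverse power of two.

**Corollary 1.** *In the setting of Theorem 2, suppose that $F\le\rho L^3\ell^{-2}\ln\ell$. If $\ell$ is large enough, depending only on $T$ and $\kappa$, then for all $t\le\kappa^2\eta\ell^2$*

$$\frac{\mathbb E\mathcal A(t)}{L^3\ell^{-2}}\le6C_0\,\frac{\rho+T/\ln\ell}{M^2}\,\kappa\ell. \tag{16}$$

*Proof.* We have $RJ=\kappa\ell$ and $JK^3\le L^3Q^4/\ell^3\le L^3/\ell^2$. For large $\ell$ we also have $R\ge R_0$ and $J\ge\sqrt Q$. Hence $\log_2(2J)\ge k/8\ge\frac16\ln\ell$. Substitute these in Eq. (15). ∎

The left side of Eq. (16) is the area swept per unit length of string, that is, a mean displacement. It remains a small fraction of $\ell$ until $t\sim\eta(M^2/\rho)^2\ell^2$. This time is inversely proportional to the line density, as is the decay time in Vinen's equation used in Ref. [5]. The bound is uniform in the volume.

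### B. A single ring

We now construct a state that contains a string and satisfies the free energy hypothesis. Take coordinates in $(-L/2,L/2]^3$, and set

$$d(x)=\max\{0,\,L/4-\max(|x_2|,|x_3|)\},\qquad \chi_x=\begin{cases}\pi x_1/d,&|x_1|<d,\\ \pi,&\text{otherwise.}\end{cases}$$

The phase $e^{i\chi}$ has a square vortex ring of side $L/2$ in the plane $x_1=0$.

For $K\ge8$, consider the straight contours along $x_1$. Call the $K^2/16$ contours with $(x_2,x_3)\in(-L/8,L/8]^2$ *inner*, and the $K^2/4$ contours with $x_2>L/4$ *outer*. The winding of $e^{i\chi}$ is $1$ on the inner contours and $0$ on the outer ones.

Assume long-range order, in the sense that $\mu(|\bar\Phi|\ge M/4)\ge p>0$ for all large $L$. Draw $\psi$ from $\mu$ conditioned on this event. The *ring state* is $\varphi=e^{i\chi}\psi$, with independent thermal velocities. It contains the full thermal fluctuations of temperature $T$.

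**Corollary 2.**

*(a) Consider the rigid model at a regular temperature, with $\ell=L$ and blocks chosen as in Sec. V A. Start from the ring state and fix any $t\le\kappa^2\eta L^2$. With probability at least $1-C\kappa/M^2-o(1)$ as $L\to\infty$, three quarters or more of the inner contours have winding $1$ at time $t$, and three quarters or more of the outer contours have winding $0$. The constant $C$ is universal.*

*(b) Consider either model at any temperature where long-range order holds for some $M>0$. For every $\delta>0$ there are $K$ and $c>0$ with the following property. For large $L$ and any $t\le c\eta L^2/\ln L$, with probability at least $1-\delta$, all inner contours have winding $1$ at time $t$ and all outer contours have winding $0$.*

*Proof.* *Free energy.* Multiplication by $e^{i\chi}$ preserves the integration measure and the potential. With $\chi_{xy}=\chi_y-\chi_x$, it changes $H$ by

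$$\sum_{\langle xy\rangle}\big[(1-\cos\chi_{xy})\operatorname{Re}\bar\psi_x\psi_y+\sin\chi_{xy}\operatorname{Im}\bar\psi_x\psi_y\big].$$

The second term has zero mean, by the symmetry $\psi\to\bar\psi$.

A bond contributes to the first term only if one of its ends has $|x_1|<d$, and then $1-\cos\chi_{xy}\le C/d^2$. For each integer $d\ge1$ there are at most $4Ld$ such sites. Summing over $d$ gives

$$F\le T\ln(1/p)+Cp^{-1}\langle|\varphi_0|^2\rangle\,L\ln L. \tag{17}$$

In the soft model, the equipartition identity $\langle\varphi\cdot\nabla H\rangle=2TL^3$ gives $\lambda\langle|\varphi_0|^4-|\varphi_0|^2\rangle\le2T$. The second and fourth moments are thus bounded uniformly in $L$.

*Initial windings.* Let $\Psi_b$ and $\bar\Psi$ be the block and lattice averages of $\psi$. Equations (5), (7) and (8) give

$$\mu(|\Psi_b-\bar\Psi|>\varepsilon)\le3e^{-c\varepsilon^2R/T}. \tag{18}$$

Along inner and outer contours, $e^{i\chi}$ varies by at most $C/K$ over two adjacent blocks. If $\chi_b$ is the value of $\chi$ at a site of $b$, then

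$$|\Phi_b(0)-e^{i\chi_b}\Psi_b|\le\frac CK\,R^{-3}\sum_{x\in b}|\psi_x|.$$

By the fourth moment bound, the right side exceeds $M/80$ with probability $O(K^{-4})$. Conditioning raises probabilities by at most $1/p$.

For $K\le L^{1/4}$, a union bound now shows that, with probability $1-O(1/K)-o(1)$, all blocks on these contours obey

$$|\Phi_b(0)-e^{i\chi_b}\bar\Psi|\le M/40. \tag{19}$$

Since $|\bar\Psi|\ge M/4$, errors as large as $M/20$ shift each phase by less than $\pi/8$. For large $K$, such errors leave the windings equal to those of $e^{i\chi}$.

*Part (a).* Lemma 3 with $K=2$, together with Eq. (18), shows that $\mu(|\bar\Phi|\ge M/4)\to1$. We may thus take $p=1/2$. By Eq. (17), Corollary 1 holds with a universal $\rho$.

The expected number of straight contours whose winding has changed is then at most $C\kappa K^2/M^2$. By Markov's inequality, this number exceeds $K^2/64$ with probability at most $64C\kappa/M^2$. Here $K=Q\to\infty$, so the initial windings are correct with probability $1-o(1)$.

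*Part (b).* Fix $K$ so large that Eq. (19) fails with probability below $\delta/2$ for large $L$. By Theorem 1 and Markov's inequality, the probability that any block changes by more than $M/40$ is at most

$$\Big(\frac{40}M\Big)^2\,\frac{8tK^3\,(F+TK^3)}{\eta L^3}.$$

By Eq. (17), this is below $\delta/2$ when $t\le c\eta L^2/\ln L$ with $c$ small. The total error is then at most $M/20$. ∎

A string must pass between any two adjacent parallel contours with different windings. In case (a), the isoperimetric inequality on the $K\times K$ torus gives at least $cK$ such pairs. String of total length at least $cL$ therefore remains, and the lifetime of the ring is at least of order $\eta M^4L^2$.

Part (b) also covers any exceptional temperatures of the rigid model. Indeed $\langle|\bar\Phi|^2\rangle$ is nonincreasing in $T$ by Ginibre's inequality [20]. Since $|\bar\Phi|\le1$, long-range order passes from a regular temperature to all lower ones.

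## VI. Discussion

If thermal activation unwound strings at a fixed rate, their lifetime would not grow with their size. Corollary 2 excludes this throughout the ordered phase. The Ginzburg temperature appears in none of the hypotheses, and large strings last at least as long, in order of magnitude, as curvature flow predicts. This supports the conclusion of Refs. [5,6] and extends it to stopovers whose duration grows as the square of the string size.

The estimates are not tied to Eq. (2). Consider the stochastic Gross-Pitaevskii equation for the soft field,

$$d\varphi=-(\gamma+i)\nabla H\,dt+dN,$$

with noise strength $2\gamma T$ per real component. Time reversal changes $\gamma+i$ to $\gamma-i$. Eliminating the force as in Lemma 2 gives $2\gamma\,d\varphi=(\gamma-i)\,dN-(\gamma+i)\,d\tilde N$. Equation (9) follows with $\eta=\gamma/(1+\gamma^2)$, and with it Theorem 1 and Corollary 2(b).

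Several limits of these results should be kept in view.

- The lifetime bounds are one-sided. We have not proved that a ring disappears in time $O(L^2)$ at positive temperature, and we do not expect the factor $M^4$ to be optimal near $T_c$.
- For the soft field, the proof of Theorem 2 goes through whenever Eq. (12) holds. We have established that inequality only for the rigid field.
- We have no estimate of $R_0(T)$. Theorem 2 concerns widely separated strings at a given temperature, and does not describe the instant of their formation. Theorem 1 has no restriction on the block size.
- The bounds hold for any initial state, but they are informative only when $F$ is small. After a sudden quench they should be applied once the short wavelengths have thermalized. We have not proved how long this takes.
- The bath temperature is held fixed, so the reheating cycles of Ref. [5] are not covered. Neither is the coupling to second sound in real $^4$He.

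Within these limits, the Ginzburg regime offers strings no fast channel of decay. The next step would be to estimate $R_0(T)$ in terms of the correlation length, which would carry the bound back towards the Kibble-Zurek time.
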